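\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\renewcommand{\S}{\mathcal S}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\J}{\mathcal J}
\newcommand{\LL}{\mathcal L}
\newcommand{\bV}{\bar V}
\newcommand{\dV}{\dot{\bar V}}
\newcommand{\dI}{\dot{\bar I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ind}[1]{\mathsf I\{#1\}}

\begin{document}
\title{The Scope of Fluid Models for Parallel Service Systems under FCFS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how far the fluid theory of parallel service systems under first come first served (FCFS) extends. Mean service times decide stability, for all values of the parameters, if and only if the compatibility graph becomes a forest when customer types with the same servers are merged. When every server is a bottleneck of the static planning problem, we find all subgraphs on which FCFS is throughput optimal. For general graphs we disprove the fluid dynamics conjectured by Nov, Weiss and Zhang, using only Poisson arrivals and exponential services. Fluid limits can be random, they can have infinitely many pieces in finite time, and a system can be stable at one arrival rate and transient at a lower one.
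\end{abstract}

\section{Introduction}

In a parallel service system, customers of several types are handled by servers with different skills, and a bipartite compatibility graph records who may serve whom. Under FCFS a server who becomes free takes the oldest compatible customer. We study what fluid limits can say about such a system when the service time may depend on both the server and the customer type.

Foss and Chernova \cite{FC} found stability criteria for service rates that depend only on the server or only on the type, and they also treated two servers with general rates. Adan and Weiss \cite{AW} solved the Markovian system with server dependent rates. Nov, Weiss and Zhang \cite{NWZ} obtained fluid trajectories and conditions for complete resource pooling for server dependent rates, type dependent rates, trees and complete graphs. Their journal version \cite{NWZ2} covers all rates of product form. In the other direction, \cite{FC} gives a system with three servers whose stability depends on the service time distributions beyond their means. {\it It is natural to ask for the exact class of graphs on which this cannot happen.}

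A second result of \cite{NWZ} is that FCFS is throughput optimal on a tree obtained from a basic optimal solution of the static planning problem of Harrison and L\'opez \cite{HL}. Non-basic solutions are left open there. {\it One would like to know all the subgraphs on which FCFS is throughput optimal.}

The solved cases share one picture. Fluid paths are piecewise linear, the servers split in a unique way into pooled groups, and the system is stable exactly when the arrival rate is below a threshold. For general systems, \cite{NWZ} adopts piecewise linearity as a working hypothesis, and asks whether the decomposition is unique and which arrival rates are stable. The example of \cite{FC} does not contradict the picture, since slopes and thresholds could depend on the distributions. {\it The main question is whether the picture holds for every graph and all rates.}

Our answers are as follows.
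\begin{itemize}
\item The picture holds whenever the rates have product form after types with the same servers are merged (Theorem \ref{t.pf}). This is a short extension of \cite{FC,NWZ2} that contains all the solved cases above.
\item Means decide stability for all parameter values if and only if the merged graph is a forest (Theorem \ref{t.graph}).
\item If every server is a bottleneck, FCFS on a subgraph is throughput optimal if and only if the subgraph has a layered product form (Theorem \ref{t.opt}).
\item Systems with Poisson arrivals and exponential services approximate any dynamics in which the drift of each coordinate is a function of the set of coordinates above it (Theorem \ref{t.real}).
\item All three parts of the picture fail for such systems (Theorem \ref{t.fail}).
\end{itemize}

Related phenomena are known in other models. For multiclass networks, see \cite{RS,B} for oscillating fluid paths, \cite{Du} for non-monotone stability regions and \cite{DHV} for dependence on distributions. Luo and Zubeldia \cite{LZ} study non-monotone stability for other load balancing policies. We use the fluid method of Dai \cite{D}, and our averaging is in the spirit of the induced chains of \cite{FMM}.

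Section \ref{s.model} gives the model, and Section \ref{s.fluid} gives the fluid equations and an averaging lemma. Section \ref{s.means} classifies the graphs, and Section \ref{s.opt} treats throughput optimality. Section \ref{s.real} constructs systems with prescribed drifts, from which Section \ref{s.fail} derives the counterexamples.

\section{The stochastic model and its workloads}\label{s.model}

There is a set $\S$ of $J$ servers, a finite set of customer types, and a compatibility graph $\G$ without isolated nodes. The servers of type $c$ form the set $\S(c)$. Interarrival times are $u(n)/\lambda$, where the $u(n)$ are i.i.d.\ with mean one. Types are i.i.d.\ with probabilities $\alpha_c>0$, and we call $\lambda\alpha_c$ the \emph{intensity} of type $c$. Services of type $c$ at server $j$ are i.i.d.\ copies of a positive variable $\xi_{jc}$ with finite mean $m_{jc}$. All these sequences are independent. A customer who finds several compatible servers idle goes to the one that has been idle longest.

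We use the equivalence of FCFS with joining the shortest workload \cite{FC,NWZ}. Let $W_j$ be the time at which server $j$ finishes his share of the customers who have arrived so far. A customer of type $c$ who arrives at time $a$ is served by the $j\in\S(c)$ with the smallest $W_j$, and this $W_j$ becomes $\max(W_j,a)+\xi_{jc}$.

Write $j\prec k$ if $W_j<W_k$, with ties broken by index, and let $\sigma$ denote this order. The workload of $j$ is $V_j(t)=(W_j-t)^+$, his cumulative idle time is $I_j(t)$, and the state is $(V,\sigma)$. The \emph{load} of $j$ in the order $\sigma$ is
\[
\ell_j(\sigma)=\lambda\sum_c\alpha_c m_{jc}\,\ind{j\text{ is the first server of }\S(c)}.
\]
We write $|\cdot|$ for the maximum norm, $y(S)=\sum_{j\in S}y_j$ for a vector $y$ indexed by servers, and $[x]_a^b=\min(b,\max(a,x))$.

\section{Fluid limits, fluid equations and averages}\label{s.fluid}

Take systems with initial workloads $|V^r(0)|=O(r)$. A \emph{fluid limit} $\bV$ is a limit of $V^r(rt)/r$, uniformly on compacts, along a sequence $r\to\infty$. We take it jointly with the scaled idle times and the scaled numbers of arrivals that find each order, and we exclude the null set on which the laws of large numbers fail.

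A customer's type is independent of the order that he finds. Hence, as in \cite{D,FC}, fluid limits exist, are Lipschitz, and satisfy for almost every $t$
\begin{equation}\label{e.fluid}
\dV_j=\sum_\sigma\pi_\sigma\ell_j(\sigma)-1+\dI_j,\qquad \dI_j\ge0,\qquad \bV_j\dI_j=0 .
\end{equation}
Here $\pi=\pi(t)$ is a probability vector on the orders \emph{consistent} with $\bV(t)$, meaning that $j\prec k$ whenever $\bV_j<\bV_k$. A time is \emph{regular} if all derivatives exist, \eqref{e.fluid} holds, and equal workloads have equal derivatives. Almost all times are regular.

\begin{definition}
The system is \emph{stable} if there is a $t_0$ such that every fluid limit with $|\bV(0)|\le1$ vanishes for $t\ge t_0$. It has \emph{complete resource pooling} if for every $\lambda$ there is a $t_0$ such that every such limit has all its coordinates equal for $t\ge t_0$.
\end{definition}

The paper \cite{NWZ} follows the positions of the servers in the customer sequence. For $t>\bV_j(0)$ the fluid position of $j$ is $\lambda\inf\{s:s+\bV_j(s)>t\}$. Thus a larger workload means a position further back, and stability, pooling and piecewise linearity carry over between the two descriptions.

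\subsection{Averages}
A \emph{test function} is a Lipschitz function $\phi(V)$ with one-sided directional derivatives. For any one system we use only countably many, and we fix such a list. Let $j(c)$ be the first server of $\S(c)$, and put
\[
\J\phi(V,\sigma)=\sum_c\lambda\alpha_c\,E\big[\phi(V+\xi_{j(c)c}e_{j(c)})-\phi(V)\big].
\]
A \emph{mean} $\av\cdot$ is a positive linear functional on bounded measurable functions of the state, with $\av1=1$. We identify events with their indicators. Limits of means are always taken along an ultrafilter, so they exist and are means. A mean is \emph{balanced} if $\av{\J\phi}=0$ for every test function that depends only on differences of workloads.

Fix a set $B$ of servers and weights $y_j>0$. A \emph{tail} of $\sigma$ is a nonempty proper subset $S\subset B$ whose members come after all those of $B\setminus S$. Its \emph{gap} is $\min_SV-\max_{B\setminus S}V$, and its \emph{deficit} is
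\[
\Delta(S)=\frac{\sum_{j\in B\setminus S}y_j\ell_j(\sigma)}{y(B\setminus S)}-\frac{\sum_{j\in S}y_j\ell_j(\sigma)}{y(S)} .
\]

\begin{lemma}\label{l.gap}
Let $\av\cdot$ be balanced, with $\av{\text{some tail has negative deficit}}=0$. Then
\[
\av{\text{some tail has positive deficit and gap}\ge D}\le C\,\omega(D),\qquad
\omega(D)=\sum_{j\in B}\sum_cE\min(\xi_{jc},\xi_{jc}^2/D).
\]
Here $C$ depends only on the graph, the weights, the intensities and the mean service times, and $\omega(D)\to0$ as $D\to\infty$.
\end{lemma}
\begin{proof}
Let $\psi(x)=\sqrt{1+x^2}$ and $\phi=\frac D2\sum_{j,k\in B}y_jy_k\psi((V_j-V_k)/D)$. Then $\partial_j\phi=y_jG_j$, where $G_j=\sum_ky_k\psi'((V_j-V_k)/D)$ and $\sum_jy_jG_j=0$.

The $G_j$ are nondecreasing along $\sigma$. Their increment $\delta_S$ at the start of a tail $S$ is at least $\psi'(1)\min_k y_k$ if the gap is at least $D$. Taylor's formula and summation by parts give
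\[
\J\phi=\sum_{j\in B}y_jG_j\ell_j+O(\omega(D))
=-\sum_{\text{tails }S}\delta_S\frac{y(S)y(B\setminus S)}{y(B)}\Delta(S)+O(\omega(D)).
\]
Take means, and note that deficits take finitely many values. Finally, $\omega(D)\to0$ by dominated convergence.
\end{proof}

\subsection{Poisson arrivals}
Suppose that arrivals are Poisson and services are bounded or exponential. Then $(V,\sigma)$ is a Markov process. Its generator $\A\phi$ is $\J\phi$ plus the derivative of $\phi$ in the direction $(-\ind{V_j>0})_j$.

Let $M_1,M_2,\dots$ list the martingales $\phi(V(t))-\phi(V(0))-\int_0^t\A\phi$, together with the compensated numbers of arrivals that find each order. Burkholder's inequality gives $E\sup_{t\le T}M_i^4\le C_iT^2$ for $T\ge1$, uniformly in the initial state. So there are constants $K_i$ for which
\begin{equation}\label{e.good}
P(\Omega_r)\ge1-r^{-1.4},\qquad\Omega_r=\Big\{\sup_{t\le r^{1.1}}|M_i(t)|\le K_ir^{0.9}\text{ for all }i\Big\}.
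\end{equation}
For these systems we admit as fluid limits all limits along sample points in $\Omega_r$. Such sequences are precompact and their limits satisfy \eqref{e.fluid}. By the Borel--Cantelli lemma they include the almost sure limits.

Given a fluid limit, let $\av\cdot_{s,t}$ be the limit of the time averages over $[rs,rt]$. For regular $t$ let $\av\cdot_t$ be the limit of $\av\cdot_{t,t+h}$ as $h\downarrow0$. Then $\av{\sigma}_t=\pi_\sigma(t)$ and $\av{V_j=0}_t=\dI_j(t)$. Also,
\begin{equation}\label{e.dynkin}
\av{\A\phi}_{s,t}=\lim_r\frac{\phi(V^r(rt))-\phi(V^r(rs))}{r(t-s)} .
\end{equation}
In particular $|\av{\A\phi}_t|\le{\rm Lip}(\phi)\max_j|\dV_j(t)|$, where the maximum is over the coordinates on which $\phi$ depends.

\section{Stability depends only on mean service times}\label{s.means}

The \emph{reduced graph} is obtained from $\G$ by merging all types with the same set $T$ of servers into one node $T$. For $j\in T$ put $b_{jT}=\sum_{c:\S(c)=T}\alpha_cm_{jc}$. The loads depend on the mix and on the mean service times only through these numbers.

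\subsection{Reduced rates of product form}
We say that the reduced rates have \emph{product form} if $b_{jT}=w_T/\nu_j$ for some positive $w_T$ and $\nu_j$. This holds if $m_{jc}=w_c/\nu_j$. It also holds for all rates if the reduced graph is a forest, because the equations can then be solved arc by arc. Trees, complete graphs and all graphs with two servers reduce to forests.

\begin{theorem}\label{t.pf}
Let $b_{jT}=w_T/\nu_j$. Put $w(S)=\sum_{T\subseteq S}w_T$ and $1/\mu=\max_{S\ne\emptyset}w(S)/\nu(S)$.

{\rm(i)} The fluid limit is determined by $\bV(0)$ and has finitely many linear pieces. Its final slopes do not depend on $\bV(0)$.

{\rm(ii)} The system is stable if and only if $\lambda<\mu$.

{\rm(iii)} Complete resource pooling holds if and only if $\S$ is the only maximizer.
\end{theorem}
\begin{proof}
(i) Let $\Phi(v)=\sum_j\nu_jv_j-\lambda\sum_Tw_T\min_Tv$ on $\mathbb R_+^J$, and let $\Phi=\infty$ elsewhere. This is a polyhedral convex function. By \eqref{e.fluid}, $\dV\in-\partial\Phi(\bV)$ for the inner product $\sum\nu_jv_jv'_j$. So the distance between two solutions cannot increase.

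By \cite[Theorem 3.1]{Br}, the right derivative of a solution exists everywhere, is right continuous, and is the element of least norm of $-\partial\Phi(\bV)$. Here it takes finitely many values. At the end of a maximal interval on which it is constant, the old value still lies in $-\partial\Phi(\bV)$, so the new value has strictly smaller norm. Hence there are finitely many pieces. Two solutions stay at bounded distance, so their final slopes agree.

(ii) For every $S$ we have $\sum_{j\in S}\nu_j\dV_j\ge\lambda w(S)-\nu(S)$. A maximizer $S$ therefore never empties if $\lambda\ge\mu$. Equality holds if $\bV\ne0$ and $S$ is the set of servers with the largest workload. So $|\bV|$ has derivative at most $\lambda/\mu-1$ while it is positive.

(iii) Suppose $\S$ is the only maximizer and the workloads are not all equal. The largest has derivative $\lambda w(S)/\nu(S)-1<\lambda/\mu-1$. If the smallest is attained on $A$, its derivative is at least $\lambda(w(\S)-w(\S\setminus A))/\nu(A)-1>\lambda/\mu-1$. The difference therefore decreases at a rate bounded away from zero.

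Conversely, let $w(S)/\nu(S)\ge w(\S)/\nu(\S)$ for a proper subset $S$. For large $\lambda$ the smallest workload increases, so there is no idling. The $\nu$-average of $\bV$ over $S$ minus its $\nu$-average over $\S$ is then nondecreasing, and pooling fails.
\end{proof}

\subsection{Reduced graphs with a cycle}

\begin{theorem}\label{t.graph}
On a graph $\G$, stability is always determined by $\lambda$, $\alpha$ and the mean service times if and only if the reduced graph is a forest.

More precisely, suppose the reduced graph has a cycle. Then there are a Poisson arrival rate, a mix $\alpha$, and two families of bounded service time distributions with the same means, with the following properties. Under the first the system is stable. Under the second, started empty, $\liminf_t|V(t)|/t>0$ almost surely.
\end{theorem}

We first study two kinds of small systems, which we call \emph{cores}. A core has $n$ types, each of intensity one, and server $j$ has mean service time $1/\nu_j$. The number $\delta>0$ is small.
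\begin{itemize}
\item The \emph{ring} has servers $1,\dots,n$, where $n\ge3$, and server sets $\{i,i+1\}$ modulo $n$. Its speeds are $\nu=(1-\delta,1-\delta,1+2\delta,1,\dots,1)$.
\item The \emph{nest} has $n=2$, server sets $\{1,2\}$ and $\{1,2,3\}$, and $\nu=(1-\delta,1-\delta,2\delta)$.
\end{itemize}
In both cases $\sum_j\nu_j=n$, and every nonempty proper set $S$ of servers contains fewer than $\nu(S)$ of the server sets.

For $j=1,2$ we define \emph{version $j$} of a core. Server $j$ has service time $(L^{-1}+(L-1)X)/\nu_j$, where $X$ is Bernoulli with mean $1/L$. All other service times are deterministic.

\begin{lemma}\label{l.core}
If $\delta$ is small and then $L$ is large, every balanced mean has $\av{1\prec2}<1/2$ in version 1, and $\av{1\prec2}>1/2$ in version 2.
\end{lemma}
\begin{proof}
Consider version $j$. Let $B$ be the set of the other servers, with weights $\nu$. We claim that all deficits are nonnegative, and that they are positive unless $j$ is the first server.

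In the ring, $B$ is a path. Let $S$ be a tail and $A=B\setminus S$. If $j$ precedes all of $S$, then $S$ receives at most $|S|-1$ types and $A$ at least $|A|$. Otherwise $j$ follows all of $A$, and then $S$ receives at most $|S|$ types and $A$ at least $|A|+1$. In both cases the deficit is positive for small $\delta$.

In the nest, take $j=1$ by symmetry. If 1 is first, $B$ has no load. If 2 is first, he receives both types. If 3 is first, his load $1/(2\delta)$ exceeds that of server 2. This proves the claim.

Lemma \ref{l.gap} now gives, with $K=JD$,
\[
\av{j\text{ is not first},\ \max\nolimits_BV-\min\nolimits_BV>K}\le C\omega(D),
\]
and this bound does not depend on $L$. Next take $\phi=\sum_{k\in B}[V_k-V_j]_{-K}^1$. The jumps of $j$ lower $\phi$ at mean rate $O(K/L)$, and no other jump lowers it. If some $k\ne j$ is first and $V_j-V_k\le K$, the jumps of $k$ raise $\phi$ at mean rate at least $1/2$. So this event has mean $O(K/L)$. Together, the two bounds give
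\[
\av{j\text{ is neither first nor last}}\le C\omega(D)+O(D/L).
\]
The left side therefore tends to zero as $L\to\infty$, uniformly over balanced means.

The test functions $V_k-V_{k'}$ show that all $\av{\ell_k}$ are equal. They equal one, because $\sum\nu_k\ell_k=n$. So $j$ receives customers at mean rate $\nu_j=1-\delta$. He receives both of his types when he is first, and neither when he is last. His share of each type thus tends to $(1-\delta)/2$. Apply this to the type with servers $\{1,2\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.graph}]
Forests are covered by Theorem \ref{t.pf}. Otherwise take a shortest cycle of the reduced graph. If its length exceeds four, it has no chord, so its server sets induce a ring on its servers. If its length is four, two distinct server sets share two servers, and one of them contains a third server that the other does not. They induce a nest on these three servers.

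Call these servers the core servers, and choose one core type for each of these $n$ server sets. For small $\eps>0$ we fix the parameters as follows.
\begin{itemize}
\item Core types have intensity $1-\eps/(2n)$, and other types have intensity $\eps^3$.
\item Servers outside the core have service time $\eps^{-2}$.
\item Core servers have the service times of version 1 or 2, with one change. The service times of server 1 for the core type that induces $\{1,2\}$ are multiplied by $1+\eps$.
\end{itemize}
The two versions have the same means. For any mean, put $p=\av{1\prec2}$, and let $q$ be the sum over core types of $\av{\text{the first server of the type is outside the core}}$. Then
\begin{equation}\label{e.excess}
\sum_{j\text{ in core}}\nu_j(\av{\ell_j}-1)=\eps(p-\tfrac12)-(1+O(\eps))q+O(\eps^2).
\end{equation}
We use the following consequence of \eqref{e.dynkin}. Take means $\av\cdot_t$ or $\av\cdot_{0,1}$ along a sequence $\eps\to0$. If $q$, the idle rates of the core servers and their fluid velocities tend to zero, then the limit mean is balanced for the core. For $\av\cdot_{0,1}$ the rates and velocities are averages over $[0,1]$.

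\emph{Version 1.} We claim that, for small $\eps$, $|\bV|$ has derivative at most $-\eps^2$ at all regular times at which it is positive. Let $S$ be the set of servers with the largest workload. It receives only types whose servers all lie in $S$.

If $S$ misses the core, the derivative is $-1+O(\eps)$. If $S$ meets the core in a proper subset $S_0$, then $S_0$ receives fewer than $\nu(S_0)$ core types, and the derivative is below a negative constant. If $S$ contains the core, the derivative is $1/n$ times \eqref{e.excess}. Suppose it exceeds $-\eps^2$ along a sequence $\eps\to0$. Then $q=O(\eps)$, the derivative is $O(\eps)$, and $p\ge\frac12-O(\eps)$. The limit is a balanced mean with $p\ge\frac12$, contrary to Lemma \ref{l.core}.

\emph{Version 2.} It suffices to show that, for small $\eps$, every fluid limit starting at $0$ has $|\bV(1)|>\eps^2$. Suppose this fails along a sequence $\eps\to0$, and use $\av\cdot_{0,1}$. A server outside the core receives fluid work at most $1+\eps^2$, so $q=O(\eps^2)$. The left side of \eqref{e.excess} equals $\sum\nu_j(\bV_j(1)-\bar I_j(1))$. Hence $\bar I_j(1)=O(\eps)$ in the core, and $p\le\frac12+O(\eps)$. The limit is a balanced mean with $p\le\frac12$, again contrary to Lemma \ref{l.core}.
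\end{proof}

\begin{remark}
In a core the service time distribution depends only on the server. An overloaded core is pooled by Theorem \ref{t.pf}, so its long run averages are balanced. Lemma \ref{l.core} therefore proves that matching rates depend on the distributions in the server dependent case. This was observed by simulation in {\rm\cite{NWZ,NWZ2}}.
\end{remark}

\section{Graphs of maximal throughput under FCFS}\label{s.opt}

The static planning problem \cite{HL} is to maximize $\mu$ over $\eta_{jc}\ge0$, $(j,c)\in\G$, subject to
\[
\sum_c\eta_{jc}\le1\quad\text{for all }j,\qquad \sum_j\eta_{jc}/m_{jc}\ge\alpha_c\mu\quad\text{for all }c .
\]
Let $\mu^*$ be its value. No policy is stable for $\lambda>\mu^*$, and a policy is \emph{throughput optimal} if it is stable for all $\lambda<\mu^*$. By duality,
\begin{equation}\label{e.dual}
\frac1{\mu^*}=\max\Big\{\sum_c\alpha_cz_c:\ y\ge0,\ y(\S)=1\Big\},\qquad z_c=\min_{j\in\S(c)}y_jm_{jc}.
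\end{equation}
We say that \emph{every server is a bottleneck} if some optimal $y$ is strictly positive. This is so when an optimal basis forms a spanning tree, which is the pooled case of \cite{NWZ}. An arc is \emph{tight} if $y_jm_{jc}=z_c$.

Let $\mathcal H$ be a subgraph of $\G$ in which every type keeps a server. Let $\mathcal U(S)$ be the set of types whose servers in $\mathcal H$ all lie in $S$.

\begin{definition}
The graph $\mathcal H$ has \emph{layered product form} if there is an ordered partition $S_1,\dots,S_L$ of $\S$ with the following property. Put $C_l=\mathcal U(S_1\cup\dots\cup S_l)\setminus\mathcal U(S_1\cup\dots\cup S_{l-1})$. For each $l$, the arcs of $\mathcal H$ between $S_l$ and $C_l$ satisfy $m_{jc}=w_c/\nu_j$ for some positive $w,\nu$. Moreover, the planning problem for $S_l$, $C_l$ and these arcs, with the same $\alpha_c$, has value at least $\mu^*$.
\end{definition}

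The rates on the arcs between $C_l$ and earlier layers are unrestricted.

\begin{theorem}\label{t.opt}
If $\mathcal H$ has layered product form, then FCFS on $\mathcal H$ is throughput optimal. If every server is a bottleneck, the converse holds as well.
\end{theorem}
\begin{proof}
Suppose $\mathcal H$ has layered product form. At a regular time with $\bV\ne0$, let $S$ be the set of servers with the largest workload. Let $l$ be the largest index for which $S'=S\cap S_l$ is nonempty. A type that reaches $S'$ has all its servers in $S$. It therefore lies in $C_l$, and its servers in $S_l$ lie in $S'$.

The planning problem of layer $l$ shows that these types satisfy $\sum\alpha_cw_c\le\nu(S')/\mu^*$. Summing \eqref{e.fluid} over $S'$ with weights $\nu_j$ shows that $|\bV|$ has derivative at most $\lambda/\mu^*-1$. This proves the first assertion.

For the converse, fix an optimal $y>0$ and let $\lambda<\mu^*$. Start empty, and let $\av\cdot_\lambda$ be a limit of the Ces\`aro averages of the laws of the states found by successive customers. By stability, the workload found by customer $n$ is $o(n)$ almost surely. By uniform integrability it is also $o(n)$ in expectation. Let $\iota_j$ be the limiting expected idle time of $j$ per customer. Averaging the increments of $\sum y_jV_j$ gives
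\[
\sum_c\alpha_c\av{y_{j(c)}m_{j(c)c}-z_c}_\lambda+\sum_jy_j\iota_j=\frac1\lambda-\frac1{\mu^*}.
\]
All terms on the left are nonnegative. Likewise $\av{\J\phi}_\lambda=O(\sum\iota_j)$ for a test function of differences. Letting $\lambda\uparrow\mu^*$, we obtain a balanced mean $\av\cdot$ under which only tight arcs are used.

Put $z(S)=\sum_{c\in\mathcal U(S)}\alpha_cz_c$. The servers of $S$ must do all the work of $\mathcal U(S)$, so stability gives
\begin{equation}\label{e.hall}
\mu^*z(S)\le y(S)\qquad\text{for all }S .
\end{equation}
Call $S$ \emph{critical} if equality holds, as it does for $\S$. Apply Lemma \ref{l.gap} with $B=\S$ and $\lambda=\mu^*$. When only tight arcs are used, a tail has $\sum_{j\in S}y_j\ell_j=\mu^*z(S)$. Its deficit is then nonnegative, and is zero only if $S$ is critical.

So, for a large $D$, the event that all tails with gap at least $D$ are critical has positive mean. Cut the order at these gaps. There are finitely many possible outcomes, so we obtain a partition $S_1,\dots,S_L$ and an event $E$ with $\av E>0$, such that:
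\begin{itemize}
\item each union $S_1\cup\dots\cup S_l$ is critical;
\item on $E$, earlier layers have larger workloads, and workloads within a layer differ by at most $JD$.
\end{itemize}

Let $(j,c)$ be an arc of $\mathcal H$ between $S_l$ and $C_l$. On $E$ we have $V_j\le V_k+JD$ for all servers $k$ of $c$ in $\mathcal H$. Choose $a>0$ such that every service time exceeds $a$ with positive probability. Suppose that the next customers are all of type $c$ and have service times above $a$. Then each $k\ne j$ receives at most $JD/a+1$ of them before $j$ receives one.

So $(j,c)$ is used with frequency at least a constant times $\av E_\lambda$, where the positive constant does not depend on $\lambda$. The arc is therefore tight, and each layer has the product form $m_{jc}=z_c/y_j$.

Finally let $S'\subseteq S_l$ and $P=S_1\cup\dots\cup S_{l-1}$. Since $P$ is critical, \eqref{e.hall} gives $\mu^*(z(P\cup S')-z(P))\le y(S')$. By the max-flow min-cut theorem, this is the condition for the planning problem of layer $l$ to have value at least $\mu^*$.
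\end{proof}

A forest has product form, so the first assertion contains the throughput optimality of the trees in \cite{NWZ}. If every server is a bottleneck, every optimal solution uses only tight arcs. Its arcs then form a single layer, whether or not the solution is basic. That case can also be deduced from the product form result of \cite{NWZ2}, to which we now obtain a converse.

\begin{corollary}
On a connected graph, FCFS is throughput optimal for every mix $\alpha$ if and only if $m_{jc}=w_c/\nu_j$ for some positive $w,\nu$.
\end{corollary}
\begin{proof}
Sufficiency is the case of one layer. For necessity, start with any $y>0$. If the tight arcs do not connect the graph, some component has a server adjacent to a type outside it. Lower $y$ on this component by a common factor until such an arc becomes tight. Repeat until the tight graph is connected, and normalize $y$.

Choose $\eta_{jc}>0$ on the tight arcs with $\sum_c\eta_{jc}=1$, and take $\alpha_c$ proportional to $\sum_j\eta_{jc}/m_{jc}$. Then $\eta$ and $y$ are optimal. The servers of a critical set $S$ spend all of $\eta$ on $\mathcal U(S)$, so by connectivity $\S$ is the only nonempty critical set. The preceding proof thus produces a single layer.
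\end{proof}

\section{Exponential systems with prescribed drifts}\label{s.real}

The load of a server can only grow when another server moves after him in the order. We show that clusters of servers obey no such restriction.

For $n=1,\dots,N$ let $f_n$ be an arbitrary real function on the subsets of $\{1,\dots,N\}\setminus\{n\}$. For an order $\tau$ of $\{1,\dots,N\}$ put $F_n(\tau)=f_n(\{m:n\prec m\})$. We say that $m$ is \emph{above} $n$ if $n\prec m$.

Call a smooth function $\phi$ on $\mathbb R_+^N$ \emph{admissible} if it has three properties. Its derivatives of orders one to three are bounded. It satisfies $\partial_n\phi(\zeta)\ge0$ when $\zeta_n=0$. It differs by a bounded function from a positively homogeneous function $\phi_\infty$. For a parameter $\theta$ put
\[
\LL\phi(\zeta,\tau)=\sum_n\big[(\theta+F_n(\tau))\,\partial_n\phi(\zeta)+\partial_n^2\phi(\zeta)\big].
\]

\begin{theorem}\label{t.real}
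Let $f$, numbers $\eta,\Theta>0$, and finitely many admissible functions be given. For every sufficiently small $\eps>0$ there are a graph with $N$ clusters of $2^{N-1}+1$ servers each, a mix $\alpha$, exponential service times and a rate $\lambda_0$ with the following property. If $|\theta|\le\Theta$ and arrivals are Poisson of rate $(1+\eps\theta)\lambda_0$, then every fluid limit satisfies {\rm(a)--(c)}.

{\rm(a)} Let $\delta$ be the largest initial difference of workloads within a cluster. For $t\ge C\delta$, where $C$ is a constant, the workloads in cluster $n$ have a common value, which we write as $z_n(\eps t)$.

{\rm(b)} From then on, almost everywhere,
\begin{equation}\label{e.incl}
\dot z_n=\theta+\sum_\tau\pi_\tau F_n(\tau)+e_n+\rho_n,\qquad|e_n|\le\eta,\quad\rho_n\ge0,\quad z_n\rho_n=0,
\end{equation}
where $\pi$ is a probability vector on the orders consistent with $z$.

{\rm(c)} For each of the given functions, $\frac d{dt}\phi_\infty(z(t))\ge\inf\LL\phi(\zeta,\tau)-\eta$ almost everywhere. The infimum is over $\zeta\in\mathbb R_+^N$ and over orders $\tau$ consistent with both $\zeta$ and $z(t)$.
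\end{theorem}

The construction rests on an inverter. A server $b$ trails a leader $k$, and is below him most of the time. A server $h$ gets very long jobs when he is below both, so he is normally far above $k$. If $h$ is also offered many short jobs in that position, he stays close to $b$ and seldom gets a long job. Offering him more work thus moves him from above $k$ to below $k$.

\begin{proof}
\emph{Construction.} Cluster $n$ has a leader $k_n$, a server $b_n$, and a server $h_{nQ}$ for every set $Q\subseteq\{1,\dots,N\}$ with $n\in Q$ and $|Q|\ge2$. Let $K_Q=\{k_m:m\in Q\}$, and let $\chi_{nQ}$ be the indicator that $k_n$ is first in $K_Q$. Let $\tau$ be the order of the leaders. By M\"obius inversion, $F_n$ is a constant plus a linear combination of the $\chi_{nQ}$. So we can write
\[
F_n(\tau)=\gamma_n+\sum_Q\big[\gamma^+_{nQ}\chi_{nQ}+\gamma^-_{nQ}(1-\chi_{nQ})\big],\qquad\gamma^\pm_{nQ}>0 .
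\]
We abbreviate $k_n,b_n,h_{nQ},\chi_{nQ}$ to $k,b,h,\chi$. Types 1 and 2 below are present for each $n$, and types 3--6 for each pair $n,Q$.
\begin{center}
\begin{tabular}{ccccc}
\hline
type&servers&intensity at $\theta=0$&main server&his mean service time\\\hline
1&$\{k\}$&$1+\eps\gamma_n$&$k$&1\\
2&$\{k,b\}$&$\beta$&$b$&1\\
3&$K_Q$&$\eps\gamma^+_{nQ}$&$k$&1\\
4&$\{k,h\}$&$\eps\gamma^-_{nQ}$&$k$&1\\
5&$\{k,b,h\}$&$R/L$&$h$&$L$\\
6&$K_Q\cup\{b,h\}$&$H/s$&$h$&$s$\\\hline
\end{tabular}
\end{center}
All other arcs have mean service time $\eps^2$. The constants $\beta\in(1,2)$, $R\ge5$, $L$, $H$ and $s$ are chosen below, before $\eps$. The load of a leader is
\begin{equation}\label{e.leader}
\ell_k=1+\eps\Big(\theta+F_n(\tau)+\sum_Q\gamma^-_{nQ}\big(\ind{k\prec h}-(1-\chi)\big)\Big)+O(\eps^2).
\end{equation}

\emph{Proof of (a).} Consider the four differences
\begin{equation}\label{e.four}
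V_k-V_b,\qquad V_b-V_k,\qquad V_h-V_k,\qquad\min(V_k,V_b)-V_h .
\end{equation}
While one of them is positive, it does not increase between arrivals. Its mean rate of change through jumps is then at most $1-\beta$, $-1$, $-1$ and $1+\beta-R$ respectively, up to $O(\eps)$. So in the fluid limit all four become nonpositive by time $C\delta$ and remain so. This is (a). By \eqref{e.fluid} and \eqref{e.leader}, all fluid velocities are $O(\eps)$ from then on.

\emph{The inverter.} Call the event $\ind{k\prec h}\ne1-\chi$ a \emph{mismatch}. We show that the constants can be chosen to make $\av{\text{mismatch}}_t$ as small as we please, for all small $\eps$. The bound is uniform in $\theta$, in the fluid limit and in regular $t>C\delta$.

It suffices to bound $\av{\text{mismatch}}$ for every limit $\av\cdot$ of such means as $\eps\to0$. Let $\A_0$ be the generator with $\eps=0$. Since $\sup|\A\phi-\A_0\phi|=O(\eps)$, equation \eqref{e.dynkin} gives
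\[
\av{\A_0\phi}=0\qquad\text{for all test functions }\phi .
\]
Under $\A_0$ each leader makes exponential jumps of mean one at rate one.

\emph{Step 1: clusters stay together.} Let $Y$ be one of the differences \eqref{e.four}. Take $\phi=D\psi(Y/D)$, where $\psi'(x)=[x]_0^1$. The drift bounds above and Taylor's formula give $\A_0\phi\le-(\beta-1)\psi'(Y/D)+O(1/D)$. Hence $\av{Y\ge D}\to0$ as $D\to\infty$, and the same follows for every difference within a cluster. For $G=V_k-V_b$ the error term is at most $(1+\beta)/D$, so
\begin{equation}\label{e.G}
\av{G\ge D}\le\frac3{(\beta-1)D}.
\end{equation}

\emph{Step 2: clusters are far from zero and from each other.} The function $\phi=V_k$ gives $\av{V_k=0}=0$. For $\phi=e^{-V_k}$ we have $\A_0\phi=\frac12e^{-V_k}-\ind{V_k=0}$, so $\av{V_k\le D}=0$ for every $D$. For two busy leaders, $\A_0|V_k-V_{k'}|=2e^{-|V_k-V_{k'}|}$. So $\av{|V_k-V_{k'}|\le D}=0$ as well.

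Together with Step 1, this shows that outside an event of mean zero no server is idle and different clusters do not interleave. Let $E=\{h\prec k,\ h\prec b\}$. Outside that event, $h$ receives type 5 exactly on $E$, and type 6 exactly on $E\cap\{\chi=1\}$.

\emph{Step 3: localization.} For bounded test functions,
\begin{equation}\label{e.local}
\av{\chi\A_0\phi}=\av{(1-\chi)\A_0\phi}=0 .
\end{equation}
To see this, put $\chi_D=\big[(\min_{K_Q\setminus\{k\}}V-V_k)/D\big]_0^1$. By Step 2, $\av{\chi_D\ne\chi}=0$. Also $\A_0(\chi_D\phi)=\chi_D\A_0\phi+O(1/D)$. Take means and let $D\to\infty$.

\emph{Step 4: flow balance.} The functions $V_b$ and $V_h$ give $\beta\av{b\prec k}=1$ and $R\av E+H\av{E,\chi=1}=1$. Therefore
\[
\av{G<0}\le1-1/\beta,\qquad\av E\le1/R,\qquad\av{E,\chi=1}\le1/H .
\]
The jumps of $k$ and $b$ have densities at most one. So a nonnegative compactly supported function of $G$ satisfies $\A_0\phi\le-\phi(G)+3\int\phi$ when no server is idle. Let $0<d\le1$. A trapezoid equal to one on $[0,2d]$, with integral $3d$, gives $\av{0\le G\le2d}\le9d$.

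\emph{Step 5: mismatch when $\chi=0$.} Put $Y=V_h-V_b$. If $h\prec k$ and $E$ fails, then $b\prec k$ and $0\le Y\le G$. Take $\phi=[Y]_{-1}^D$.

On $\{\chi=0\}$ only type 5 raises $\phi$, at mean rate at most $(D+1)(R/L)\mathsf I_E$. When $b\prec k$ and $0\le Y\le D$, the jumps of $b$ lower $\phi$ at mean rate at least $1-e^{-1}>1/2$. By \eqref{e.local} and Step 4, $\av{\chi=0,\ b\prec k,\ 0\le Y\le D}\le2(D+1)/L$. With \eqref{e.G} we obtain
\begin{equation}\label{e.off}
\av{\chi=0,\ h\prec k}\le\frac1R+\frac3{(\beta-1)D}+\frac{2(D+1)}L .
\end{equation}

\emph{Step 6: mismatch when $\chi=1$.} If $k\prec h$ and $G>2d$, then $b\prec k$ and $Y>2d$. Take $\phi=[Y]_d^{D'}$.

Server $h$ jumps only on $E$, where $Y\le0$. There his jumps raise $\phi$ at mean rate at most $R+He^{-d/s}$. When $b\prec k$ and $2d\le Y\le D'$, the jumps of $b$ lower $\phi$ at mean rate at least $1-e^{-d}\ge d/2$. Use \eqref{e.local} and Step 4, and let $D'\to\infty$ by Step 1. This gives
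\begin{equation}\label{e.on}
\av{\chi=1,\ k\prec h}\le1-\frac1\beta+9d+\frac2d\Big(\frac RH+e^{-d/s}\Big).
\end{equation}
Choosing $\beta,R,D,L,d,H,s$ in this order makes \eqref{e.off} and \eqref{e.on} arbitrarily small.

\emph{Proof of (b) and (c).} Part (b) now follows from \eqref{e.fluid} and \eqref{e.leader}. For (c), put $\zeta=(\eps V_{k_n})_n$ and $\phi^\eps(V)=\phi(\zeta)/\eps$. Idling contributes a nonnegative term to $\A\phi^\eps$, because $\partial_n\phi\ge0$ at $\zeta_n=0$. Taylor's formula and \eqref{e.leader} give
\[
\A\phi^\eps\ge\eps\,\LL\phi(\zeta,\tau)-C'\eps\,\ind{\text{some mismatch}}-O(\eps^2),
\]
where $C'$ depends only on $\phi$ and the $\gamma^-_{nQ}$. By \eqref{e.dynkin}, $\av{\A\phi^\eps}_t$ is almost everywhere the derivative of $t\mapsto\phi_\infty(z(\eps t))$. Dividing by $\eps$ proves (c).
\end{proof}

\section{Failure of the conjectured fluid dynamics}\label{s.fail}

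\begin{theorem}\label{t.fail}
There are FCFS systems with Poisson arrivals and exponential services that have the following properties.

{\rm(i)} A system of 6 servers has two decompositions. Its servers form two clusters, and from any initial state each cluster has positive probability of falling behind the other linearly and forever. In particular, the fluid limit from the empty state is random.

{\rm(ii)} A system of 15 servers has an initial fluid workload from which no fluid limit is piecewise linear. The order of the servers changes infinitely often in bounded time.

{\rm(iii)} A system of 36 servers, with fixed mix and service rates, has arrival rates $\lambda_1<\lambda_2$ with the following behavior. At $\lambda_2$ it is stable, and it empties in finite expected time from every state. At $\lambda_1$, from every initial state, there is positive probability that $\liminf|V(t)|/t>0$ and that $V(t)/t$ has no limit.
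\end{theorem}

Every system is stable for small $\lambda$, so in (iii) the stable arrival rates do not form an interval. The next lemma takes us from fluid paths to sample paths.

\begin{lemma}\label{l.escape}
Assume Poisson arrivals and exponential services. Let $O\ne\emptyset$ be a relatively open cone in $\mathbb R_+^J\setminus\{0\}$. Let $\mathcal F$ be the set of fluid limits that start in the closure of $O$ with norm one. Suppose that each of them visits $O\cap\{|v|>2\}$ before a fixed time $T$.

Then, for every $\delta>0$ and every initial state, the following event has positive probability. There are times $t_1<t_2<\cdots$, with $r_i=|V(t_i)|$, such that $r_{i+1}>2r_i$, $t_{i+1}\le t_i+Tr_i$, and $V(t_i+r_i\,\cdot)/r_i$ is within $\delta$ of a member of $\mathcal F$ on $[0,T]$.
\end{lemma}
\begin{proof}
Start in $O$ with norm $r$. If $r$ is large, then on $\Omega_r$ the scaled path is within $\delta$ of $\mathcal F$, and $V$ lies in $O\cap\{|v|>2r\}$ at an integer time before $Tr$. Otherwise a convergent subsequence would contradict the hypothesis. By \eqref{e.good} and the Markov property, this step succeeds forever with probability at least $1-\sum_{i\ge0}(2^ir)^{-1.4}>0$.

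It remains to reach $O\cap\{|v|>r\}$. With positive probability the system empties, and then $J$ customers arrive in quick succession, each compatible with the longest idle server. Every server then has one exponential job, so every open set of workloads can be reached.
\end{proof}

On the event of the lemma $t_i\le t_1+Tr_i$. So bounds proportional to $r_i$ give bounds that are linear in time.

In the examples we specify $f$ and apply Theorem \ref{t.real} with $\eta$ small. Time is that of \eqref{e.incl}. We describe cones by conditions on the leaders, and require in addition that differences within clusters are less than a very small multiple of $|v|$. By part (a) of that theorem, these differences vanish before the leaders have moved appreciably.

\subsection{Two decompositions}
Take $N=2$, $\theta=0$, $f_n(\emptyset)=2$ and $f_n(\{3-n\})=1$. Start in the closure of the cone $1.5z_2<z_1<2.5z_2$. By \eqref{e.incl} the velocity is $(2,1)+O(\eta)$ forever. So Lemma \ref{l.escape} applies, and with positive probability cluster 1 falls behind cluster 2 linearly. The same argument applies with the clusters exchanged. This proves Theorem \ref{t.fail}(i).

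\subsection{Infinitely many pieces}
Take $N=3$ and $\theta=0$. With indices modulo 3, put
\[
f_n(\emptyset)=3,\qquad f_n(\{n+1\})=1,\qquad f_n(\{n-1\})=7,\qquad f_n(\{n-1,n+1\})=5 .
\]
When exactly two clusters are tied, their relative velocity has the same sign in both consistent orders, and its size is 2 or 4. So they cross at once.

Start from $z_1=z_2=z_3+g$, with $g,z_3>0$, and first ignore the errors $e_n$. The velocity is $(1,3,5)$ for a time $g/4$, until $z_3$ meets $z_1$. It is then $(5,3,7)$ for a time $g/8$, until $z_3$ meets $z_2$. Now $z_2=z_3=z_1+g/4$. This is the initial configuration with shifted indices and a quarter of the gap.

With the errors, the factor is $1/4+O(\eta)$ and a round lasts $(3/8+O(\eta))g$. Infinitely many rounds therefore take place in bounded time, and $z_1-z_2$ changes sign infinitely often. This proves Theorem \ref{t.fail}(ii).

\subsection{Stability is not monotone in the arrival rate}
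Take $N=4$. The clusters form two teams. Team $i$ has a \emph{scout} with workload $x_i$ and a \emph{carrier} with workload $y_i$. The values of $f$ are
\[
\text{carrier: }\begin{cases}10&\text{own scout above},\\1&\text{own scout below, other carrier above},\\-2&\text{otherwise};\end{cases}
\]
\[
\text{scout: }\begin{cases}-30&\text{own carrier above},\\20&\text{the other carrier is the only cluster above},\\9&\text{otherwise}.\end{cases}
\]
The rate $\lambda_2$ corresponds to $\theta=0$, and $\lambda_1$ to $\theta=-2$. Put $g_i=x_i-y_i$, and say that team $i$ \emph{rests} if $g_i<0$.

The mechanism is as follows. At the higher rate the carriers can reach zero only together. At the lower rate the lower carrier gets there first, and random fluctuations then put its scout above it. This launches the team.

\medskip\noindent\emph{Stability at $\theta=0$.}
Consider a solution of \eqref{e.incl} before it first hits the origin. Suppose $y_i(t)=0$ for some $t>0$. Then its scout and the other carrier are also at zero, since otherwise $y_i$ would be increasing just before $t$. The same argument applies to the other carrier, so $z(t)=0$. Hence both carriers stay positive.

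A resting team keeps resting. Indeed, just before a first return of $g_i$ to zero we would have $x_i>0$, and so $\dot g_i\le-28+2\eta$. The solution now passes through at most three phases. We omit the $O(\eta)$ errors.

\emph{No team rests.} All coordinates are positive, so $\rho=0$. In an order in which no scout has drift 20, each $g_i$ has drift at most $-1$. If one scout has drift 20, the other is below its own carrier, and $g_1+g_2$ has drift at most $10-28$. So $g_1+g_2$ decreases at rate at least 2, until some team, say team 2, rests.

\emph{Only team 2 rests.} The coordinates $x_1,y_1,y_2$ are positive. The drift of $y_1-y_2-g_1/2$ is at least $9-5$ in orders with scout 1 above carrier 1, and at least $-3+14$ in the others. Since $g_1\ge0$, we eventually have $y_1>y_2$ for the rest of this phase. Scout 1 then cannot have drift 20, so $g_1$ decreases at rate at least 1, until team 1 rests.

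\emph{Both teams rest.} In every consistent order $y_1+y_2$ has drift $-1$.

Velocities are bounded, so each phase lasts at most a constant times the norm at its start. Thus the origin is reached in time $O(|z(0)|)$. It is never left, as one sees by applying this bound just after a supposed time of departure. By Theorem \ref{t.real}(a), the system is stable.

By \eqref{e.good} and uniform integrability, $E|V(rt_0)|/r\to0$ uniformly over initial states of norm $r$. The multiplicative Foster criterion \cite{D,B} then gives a bounded set whose expected hitting time is $O(1+|V(0)|)$. From that set the system empties before the next arrival with probability bounded below. So it empties in finite expected time.

\medskip\noindent\emph{The launch at $\theta=-2$.}
Write $x,y$ for one team and $x',y'$ for the other. Suppose that $x=y=x'=0<y'$ at some time. We claim that $x>y+x'$ immediately afterwards, for as long as $y'$ remains strictly highest.

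In orders with $y'$ highest, the drifts $\theta+F$ are as follows. That of $x'$ is $-32$. That of $y$ is $8$ if $x$ is above it, and $-1$ otherwise. That of $x$ is $18$ if it is above both $y$ and $x'$, and is always at least $-32$. Define
\[
u=\sqrt{100+y^2}+\sqrt{100+x'^2},\qquad\Psi(g)=\tfrac1{100}\log(1+e^{100g}),\qquad\kappa=\Psi'(-40),
\]
and $\phi=\Psi(x-u)-\kappa u$. This function is admissible, with $\phi_\infty=(x-y-x')^+-\kappa(y+x')$. We apply Theorem \ref{t.real} with this $\phi$ and its copy for the other team.

Each square root has first derivative in $[0,1]$ and second derivative at most $0.1$. Its first derivative is at least $1/\sqrt2$ when its argument is at least 10. Hence $\LL u\le8.2$ everywhere, and $\LL u\le-1/2$ if $x'\ge10$ or $y\ge x+10$.

If $x>u$, the drift of $x$ is 18. If $x\le u$, then $\Psi''(x-u)\ge50\Psi'(x-u)$. In both cases
\[
\LL[\Psi(x-u)]\ge(\text{drift of }x-8.2)\,\Psi'+\Psi''\ge9.8\,\Psi'(x-u)>0 .
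\]
So $\LL\phi\ge\kappa/2$ if $x'\ge10$ or $y\ge x+10$. In the remaining region $x-u\ge-40$, and $\LL\phi\ge9.8\kappa-8.2\kappa$. For $\eta<\kappa/2$, part (c) of Theorem \ref{t.real} shows that $\phi_\infty$ increases strictly from zero. This proves the claim.

\medskip\noindent\emph{Transience at $\theta=-2$.}
Start from $x=y=x'=0$ and $y'=1$. The scout $x'$ stays at zero while $y'>0$. By the claim and \eqref{e.incl}, the other coordinates move as follows, up to $O(\eta)$.
\begin{center}
\begin{tabular}{ccl}
\hline
time&$(\dot x,\dot y,\dot y')$&event at the end\\\hline
$(0,1/22)$&$(18,8,-4)$&$x$ passes $y'$\\
$(1/22,1/12)$&$(7,8,-4)$&$y$ passes $y'$ at height $2/3$\\
$(1/12,1/2)$&$(7,8,-1)$&$y$ passes $x$ at height $4$\\
$(1/2,5/8)$&$(-32,-4,-1)$&$x$ reaches zero\\
$(5/8,3/4)$&$(0,-4,-1)$&$y'$ reaches zero, with $y=3$\\\hline
\end{tabular}
\end{center}
At each crossing the relative drift has the same sign in both orders, so this sequence of events is forced. The round ends in the initial configuration, with the teams exchanged and the height multiplied by $3+O(\eta)$. It then repeats. The norm never falls below $0.8$ times its value at the start of the round.

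Let $O$ be the cone given by $0.01y_1<y_2<0.02y_1$ and $x_1,x_2<0.001y_1$. From its closure, with norm one, the scouts reach zero first. Then $y_2$ reaches zero while $y_1\ge0.9$, and the rounds begin. In the last line of the table the ratio $y'/y$ falls from $1/28$ to zero. So the path returns to $O$ near the end of the second round, with norm greater than 2.

Lemma \ref{l.escape} therefore applies. The norm of these fluid paths stays above $1/2$, and $y_1-y_2$ takes values above $1/2$ and below $-1/2$. On the event of the lemma, with $\delta$ small, we get $\liminf|V(t)|/t>0$. On the same event the difference of the workloads of the two carriers, divided by $t$, has a positive upper limit and a negative lower limit. This completes the proof of Theorem \ref{t.fail}. \qed

\begin{remark}
The examples use extremely small $\eps$, and we have not tried to minimize the number of servers. We do not know whether stability of an exponential FCFS system with rational parameters is decidable. We also leave open a necessary and sufficient condition for throughput optimality when some servers are not bottlenecks.
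\end{remark}

\begin{thebibliography}{99}
\bibitem{AW} I. Adan and G. Weiss. A skill based parallel service system under FCFS-ALIS: steady state, overloads, and abandonments. {\it Stochastic Systems} 4 (2014), 250--299.
\bibitem{B} M. Bramson. {\it Stability of Queueing Networks}. Springer, 2008.
\bibitem{Br} H. Br\'ezis. {\it Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}. North-Holland, 1973.
\bibitem{D} J. G. Dai. On positive Harris recurrence of multiclass queueing networks: a unified approach via fluid limit models. {\it Ann. Appl. Probab.} 5 (1995), 49--77.
\bibitem{DHV} J. G. Dai, J. J. Hasenbein and J. H. Vande Vate. Stability and instability of a two-station queueing network. {\it Ann. Appl. Probab.} 14 (2004), 326--377.
\bibitem{Du} V. Dumas. A multiclass network with non-linear, non-convex, non-monotonic stability conditions. {\it Queueing Systems} 25 (1997), 1--43.
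\bibitem{FMM} G. Fayolle, V. A. Malyshev and M. V. Menshikov. {\it Topics in the Constructive Theory of Countable Markov Chains}. Cambridge University Press, 1995.
\bibitem{FC} S. Foss and N. Chernova. On the stability of a partially accessible multi-station queue with state-dependent routing. {\it Queueing Systems} 29 (1998), 55--73.
\bibitem{HL} J. M. Harrison and M. J. L\'opez. Heavy traffic resource pooling in parallel-server systems. {\it Queueing Systems} 33 (1999), 339--368.
\bibitem{LZ} Y. Luo and M. Zubeldia. Load balancing policies in heterogeneous systems: non-monotone stability and heavy-traffic optimality. arXiv:2510.14284.
\bibitem{NWZ} Y. Nov, G. Weiss and H. Zhang. Fluid models of parallel service systems under FCFS. arXiv:1604.04497, 2016.
\bibitem{NWZ2} Y. Nov, G. Weiss and H. Zhang. Fluid models of parallel service systems under FCFS. {\it Operations Research} 70 (2022), 1182--1218.
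\bibitem{RS} A. N. Rybko and A. L. Stolyar. Ergodicity of stochastic processes describing the operation of open queueing networks. {\it Problems of Information Transmission} 28 (1992), 199--220.
\end{thebibliography}
\end{document}
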